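\documentclass[11pt]{article}
\usepackage{fullpage,amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\theoremstyle{remark}
\newtheorem{remark}{Remark}
\newcommand{\E}{\mathbb{E}}
\newcommand{\eps}{\varepsilon}
\newcommand{\ADO}{\mathrm{ADO}}
\newcommand{\SO}{\mathrm{SO}}
\newcommand{\AO}{\mathrm{AO}}

\begin{document}

\title{Who Should Vote First on a Large Jury?\\
Optimal Voting Order and a Sequential Condorcet Theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Jurors of differing abilities vote openly and in turn, each for the alternative he believes more likely, and the majority decides. Alpern and Chen found the best order for three jurors with linear signals. For larger juries they proposed an Ascending-Descending Order (ADO) and asked for asymptotic results in the manner of Condorcet. We treat every odd jury size and general symmetric signals.

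Some order makes the verdict asymptotically correct if and only if the most confident juror alone is asymptotically correct. For log-concave signals, a deterministic recursion gives the least attainable error within a factor of five. If no juror is nearly infallible, it gives this error asymptotically exactly, and linear programming finds an asymptotically optimal order. If the jurors are also ranked by hazard rate, ADO is asymptotically optimal, even against a chair who chooses each speaker after seeing the earlier votes. For every jury of every size, the error of ADO is within a factor of two of the optimum with linear signals, and within a factor of five with Gaussian signals.
\end{abstract}

\section{Introduction}

A jury of size $n=2m+1$ must decide between two equally likely states, $A$ and $B$. Its members vote one at a time. Each hears the earlier votes, has a private signal, and wants his own vote to be right. In what order should they be called? An expert who speaks early silences weaker colleagues, while one who speaks late may find the verdict already settled.

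Alpern and Chen \cite{AC} solved this problem for $n=3$ and one family of signals. For abilities $a_1<\dots<a_n$ they conjectured, from simulations, that the best order is the Ascending-Descending Order
\[
\ADO=(a_{m+1},a_{m+2},\dots,a_n,\;a_m,\dots,a_1).
\]
They also asked for a large-jury theory like Condorcet's. The obstacle is that the number of voting thresholds grows exponentially with $n$.

We show that a single history, the unanimous one, governs the probability of a wrong verdict. This turns the choice of order into a deterministic scheduling problem, which we solve. Write $\eps(\pi)$ for the probability of a wrong verdict under the order $\pi$. Write $\eps^*$ for the least error attainable by a chair who may choose each speaker in the light of the votes so far. Our results are as follows.

\begin{enumerate}
\item \textbf{A sequential Condorcet theorem} (Theorem~\ref{thm:cjt}). Let $M$ be the error made by following whichever juror turns out to be most confident. For arbitrary symmetric signals, $M^2/4\le\eps^*\le M^{1/4}$.
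\item \textbf{Reliability of the best order} (Theorems~\ref{thm:five} and~\ref{thm:sharp}). For log-concave signals, an explicit score determines $\eps^*$ within a factor of five. If no juror is nearly infallible, a differential equation determines $\eps^*$ within a factor $1+o(1)$ as $\eps^*\to0$.
\item \textbf{Optimal voting order} (Theorem~\ref{thm:ado}). This is our main result. If such jurors are ranked by hazard rate, then
\[
\eps(\ADO)\le\bigl(1+C(\eps^*)^c\bigr)\,\eps^*,
\]
with constants $c,C>0$ that do not depend on the size of the jury. If a Bayesian decision maker replaces the majority rule, the same holds for the anti-seniority order, in which ability increases throughout.
\item \textbf{Jurors who cannot be ranked} (Theorem~\ref{thm:lp}). Linear programming finds an asymptotically optimal order.
\item \textbf{Linear and Gaussian signals} (Theorems~\ref{thm:linear} and~\ref{thm:gauss}). In the model of \cite{AC}, ADO is within a factor of two of optimal for every jury, and we give the asymptotic error in closed form. For Gaussian jurors of arbitrary precisions it is within a factor of five, while seniority can lose an unbounded factor.
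\end{enumerate}

Two forces produce ADO. A verdict rests on $m+1$ concurring votes, so the ablest $m+1$ jurors should come first. And a concurring vote is informative only to the extent that the juror might have dissented. As public confidence grows, a weak juror's chance of dissenting falls proportionally faster than a strong juror's, so the weaker members of this group have a comparative advantage in speaking early.

Our theorems establish the conjecture of \cite{AC} in asymptotic form, for a much wider class of signals. They do not assert exact optimality at a fixed $n$, and they hold whatever the order of the last $m$ jurors.

\section{Literature}

Ottaviani and S{\o}rensen \cite{OS} asked who should speak first among experts with binary signals, and showed that anti-seniority is not always best. Dekel and Piccione \cite{DP} doubted that the ordering question has a general answer. Rhim and Goyal \cite{RG} show by small examples that order also matters for a team with a common objective. The closest work is \cite{AC}. We know of no earlier determination of an asymptotically optimal order for large heterogeneous juries.

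Honest sequential voting is the herding model of \cite{Ba,BHW}. With identically distributed signals, Smith and S{\o}rensen \cite{SS} showed that learning is complete when private beliefs are unbounded and incomplete when they are bounded. Theorem~\ref{thm:cjt} is a quantitative counterpart for finite, heterogeneous juries. Hann-Caruthers, Martynov and Tamuz \cite{HMT} approximate the public log-likelihood ratio by a differential equation, and Rosenberg and Vieille \cite{RV} characterize when the expected number of mistakes is finite. Both papers assume identical distributions. Our equation \eqref{eq:ode} is that of \cite{HMT} with the juror changing at each step. Their approximation holds up to a factor $1+o(1)$ in the log-likelihood ratio, whereas comparing orders requires an additive $o(1)$ and a bound on the error probability, uniformly over juries.

We borrow several ideas. The monotonicity of posteriors under log-concavity is due to Smith, S{\o}rensen and Tian \cite{SST}. Lemma~\ref{lem:basic} combines the overturning principle of \cite{SS} with the improvement principle of \cite{BF,ADLO}. The recursion in that lemma is also the recursion of optimal stopping, where prophet inequalities and order selection were studied by Hill \cite{Hi} and Hill and Hordijk \cite{HH}. Our upper bound in Theorem~\ref{thm:cjt} is a multiplicative version of a prophet inequality argument. Ordering compositions of functions is studied in general in \cite{KMS}, and our rounding of a linear program follows \cite{LST}.

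\section{Signals, abilities and voting orders}

\subsection{The model}

Signals are independent given the state. Let $Y_i\in\mathbb R$ be the log-likelihood ratio of juror $i$'s signal, for $A$ against $B$. Put $X_i=Y_i$ in state $A$ and $X_i=-Y_i$ in state $B$. Throughout, signals are \emph{symmetric}: $X_i$ has the same distribution function $F_i$ in both states. Let $T_i=1-F_i$. Because $Y_i$ is a log-likelihood ratio, the law of $X_i$ gives $-x$ exactly $e^{-x}$ times the weight that it gives $x$. Hence the $|Y_i|$ are independent of each other and of the state, and given $|Y_i|$ the sign of $Y_i$ is wrong with probability
\[
P_i=1/(1+e^{|Y_i|}).
\]

Let $L_k$ be the public log-odds of $A$ after $k$ votes, with $L_0=0$. If juror $i$ votes next, he votes \emph{honestly}: for $A$ if $L_k+Y_i>0$, and for $B$ if $L_k+Y_i<0$. Ties are broken by any commonly known rule. A \emph{chair} calls each juror once, choosing the next as a function of the public history. The number $\eps^*$ is the least error of the majority verdict over all chairs, so $\eps^*\le\eps(\pi)$ for every fixed order $\pi$. The \emph{panel} of an order is the list of its first $m+1$ jurors. We write SO and AO for the orders of decreasing and increasing ability.

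\begin{definition}
A juror is \emph{log-concave} if $X_i$ has a log-concave density $f_i$. He is \emph{$\eta$-regular}, for $\eta>0$, if in addition $F_i(0)\ge\eta$; that is, voting alone he errs with probability at least $\eta$. Juror $j$ is \emph{at least as able} as juror $i$ if, on $[0,\infty)$, we have $T_i\le T_j$ and $T_i/T_j$ is nonincreasing where defined. A jury is \emph{ranked} if any two of its members are comparable in this sense.
\end{definition}

The condition on $T_i/T_j$ is the hazard rate order. It holds whenever $f_j/f_i$ is nondecreasing on $[0,\infty)$. Here are two examples.

\emph{Linear signals} \cite{AC}. A juror of ability $a\in(0,1]$ has a signal $t\in[-1,1]$ with density $(1\pm at)/2$ in the two states. Then $\tanh(Y/2)=at$, and
\[
f(x)=\frac{e^{x/2}}{4a\cosh^3(x/2)}\quad\text{for }|\tanh(x/2)|\le a,\qquad F(0)=\frac{2-a}{4}.
\]
Every such jury is $\frac14$-regular and ranked by $a$.

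\emph{Gaussian signals.} A juror of ability $\sigma>0$ has a normal signal with mean $\pm\sigma/2$ and variance one. Then $X$ is normal with mean $\sigma^2/2$ and variance $\sigma^2$. Every such jury is log-concave and ranked by $\sigma$. It is $\Phi(-\bar\sigma/2)$-regular if all abilities are at most $\bar\sigma$, where $\Phi$ is the standard normal distribution function.

\subsection{The verdict and the middle vote}

Put $p_k=1/(1+e^{|L_k|})$, $\eps_k=\E p_k$ and
\[
R_i(p)=\E\min(p,P_i).
\]
The function $R_i$ is concave and nondecreasing.

\begin{lemma}\label{lem:basic}
The following hold for any chair.
\begin{enumerate}
\item[(a)] Given the first $k$ votes, vote $k$ is wrong with probability $p_k$. The sequence $(p_k)$ is a supermartingale.
\item[(b)] The error of the majority verdict lies between $\eps_n$ and $\eps_{m+1}$.
\item[(c)] The probability that some later vote disagrees with vote $j$ is at most $2\eps_j$.
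\item[(d)] If juror $i$ votes $k$th, the conditional expectation of $p_k$ given the earlier votes is $R_i(p_{k-1})$. For a fixed order, therefore, $\eps_k\le R_i(\eps_{k-1})$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Every signal that leads to a given vote makes that alternative at least as likely as the other. So does the vote itself, by averaging. Also, $p_k$ is a concave function of the posterior probability of $A$, which is a martingale.

(b) Let $\tau$ be the time at which some alternative receives its $(m+1)$th vote. The verdict is vote $\tau$, so its error is $\E p_\tau$. Since $m+1\le\tau\le n$, optional stopping gives the claim.

(c) From time $j$ on, the posterior probability that vote $j$ is wrong is a nonnegative martingale with mean $\eps_j$. By (a), it is at least $1/2$ after a disagreeing vote. Apply the maximal inequality.

(d) The juror follows the sign of $Y_i$ if $|Y_i|>|L_{k-1}|$, and that of $L_{k-1}$ if $|Y_i|<|L_{k-1}|$. Given the history and $|Y_i|$, he thus errs with probability $\min(p_{k-1},P_i)$. The last claim is Jensen's inequality.
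\end{proof}

\section{A Condorcet theorem for sequential juries}

Suppose we learned every juror's private opinion and confidence, and simply followed the most confident one. We would err with probability $M=\E\min_iP_i$. Open voting succeeds exactly when this crude rule does. The next theorem needs neither log-concavity nor a ranking.

\begin{theorem}\label{thm:cjt}
For every jury, $\eps^*\ge M^2/4$, and some fixed order has error at most $M^{1/4}$. Hence a sequence of juries can be ordered so that reliability tends to one if and only if $\max_i|Y_i|\to\infty$ in probability.
\end{theorem}

\begin{proof}
For a set $I$ of jurors let $M_I=\E\min_{i\in I}P_i$. Since $\min(p,q)\ge pq$ on $[0,1]$, independence gives $M\ge M_IM_{I^c}$. So some set $I$ of $m+1$ jurors has $M_I\le\sqrt M$. Let them vote first, and label them $1,\dots,m+1$. Put $v_0=1/2$, $v_k=R_k(v_{k-1})$ and $v=v_{m+1}$. By Lemma~\ref{lem:basic}, the error is at most $v$. As $v_{k-1}\ge v$,
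\[
2v=\prod_k\frac{v_k}{v_{k-1}}\le\prod_k\E\min(1,P_k/v)=\E\prod_k\min(1,P_k/v)\le\frac{M_I}{v}.
\]
This proves the upper bound.

For the lower bound, fix $w\ge0$ and put $\alpha_i=\Pr(|Y_i|\le w)$ and $\gamma=1/(1+e^{2w})$. Condition on a history after which juror $i$ casts vote $k$. We claim that
\begin{equation}\label{eq:trunc}
\E\min(p_k,\gamma)\ge\alpha_i\min(p_{k-1},\gamma).
\end{equation}
Suppose that $|L_{k-1}|\le w$. A signal with $|Y_i|\le w$ then leaves each state with probability at least $\gamma$. So for either vote $V$,
\[
\min\bigl\{\Pr(V\text{ is cast and wrong}),\ \gamma\Pr(V\text{ is cast})\bigr\}\ge\gamma\Pr(V\text{ is cast},\,|Y_i|\le w).
\]
Summing over $V$ gives \eqref{eq:trunc}. If instead $|L_{k-1}|>w$, every signal with $|Y_i|\le w$ leads to a vote for the publicly favored alternative. That vote is cast with probability at least $\alpha_i$, and is cast and wrong with probability at least $\alpha_ip_{k-1}$. This again gives \eqref{eq:trunc}.

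Backward induction and Lemma~\ref{lem:basic}(b) now yield $\eps^*\ge\gamma\prod_i\alpha_i$. With $q=1/(1+e^w)$ we have $\gamma\ge q^2$, so $\Pr(\min_iP_i\ge q)\le\eps^*/q^2$ for all $q\in(0,1/2]$. Therefore $M\le\int_0^\infty\min(1,\eps^*/q^2)\,dq=2\sqrt{\eps^*}$.
\end{proof}

\section{Scores and reliability}

From now on all jurors are log-concave. Define
\[
D_i(x)=-\log F_i(x),\qquad S_i(x)=x+D_i(x).
\]

\begin{definition}
The \emph{score} of a list of jurors $(i_1,\dots,i_r)$ is $S_{i_r}\circ\dots\circ S_{i_1}(\log5)$. We write $s(\pi)$ for the score of the panel of $\pi$, and $s^*=\max_\pi s(\pi)$.
\end{definition}

A vote for $A$ by juror $i$, when it has positive probability, moves the public log-odds from $y$ to
\[
\Gamma_i(y)=y+\log\frac{T_i(-y)}{F_i(y)}.
\]
By symmetry, a vote for $B$ moves them to $-\Gamma_i(-y)$. The next lemma says that the same map $S_i$ limits both how fast confidence can rise and how slowly the expected error can fall.

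\begin{lemma}\label{lem:step}
For a log-concave juror:
\begin{enumerate}
\item[(a)] $\Gamma$ is nondecreasing, and $\Gamma(y)-y$ is nonnegative and nonincreasing. For $y\ge0$,
\[
(1-e^{-y})D(y)\le\Gamma(y)-y\le D(y).
\]
\item[(b)] $S'\ge3/8$ almost everywhere on $[\log5,\infty)$, so $S$ is increasing there.
\item[(c)] If $s\ge\log5$ and $p\le5/(5+e^s)$, then $R(p)\le5/(5+e^{S(s)})$.
\end{enumerate}
\end{lemma}

\begin{proof}
See Appendix~\ref{app:step}.
\end{proof}

\begin{theorem}\label{thm:five}
For every log-concave jury and every order $\pi$,
\[
\eps^*\ge\frac1{1+e^{s^*}},\qquad \eps(\pi)\le\frac5{5+e^{s(\pi)}}.
\]
In particular, an order of maximal score has error at most $5\eps^*$.
\end{theorem}

\begin{proof}
The upper bound follows from Lemma~\ref{lem:basic}(b,d) and Lemma~\ref{lem:step}(c), starting from $\eps_0=1/2$. For the lower bound we claim that, after any history,
\begin{equation}\label{eq:path}
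L_k\le\text{the score of the list of jurors who have voted }A.
\end{equation}
Indeed, a vote for $B$ does not raise the log-odds, and a vote for $A$ takes any $y\le s$ to $\Gamma_i(y)\le\Gamma_i(s)\le S_i(s)$. When $A$ secures the verdict, the list in \eqref{eq:path} has exactly $m+1$ members. At that moment $B$ has posterior probability at least $1/(1+e^{s^*})$. The case of a verdict for $B$ is symmetric.
\end{proof}

Inserting a juror into a list cannot lower its score. So \eqref{eq:path} and its mirror image also show that, under a fixed order, $|L_k|$ is at most the score of the first $k$ jurors.

\begin{remark}
The number $R_{i_{m+1}}\circ\dots\circ R_{i_1}(1/2)$ is the least expected cost of an observer who inspects $P_{i_{m+1}},\dots,P_{i_1}$ in turn and must stop at one of them. The proof shows that its minimum over panels lies between $\eps^*$ and $5\eps^*$. Up to this factor, choosing a voting order is the order selection problem of optimal stopping, run backwards.
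\end{remark}

\section{Optimal voting order}

In this section the jurors are $\eta$-regular. Here and in the Appendix, $c$ and $C$ denote positive constants that depend only on $\eta$ and may change from line to line.

\subsection{The least attainable error}

To a list $(i_1,\dots,i_r)$ we associate the equation
\begin{equation}\label{eq:ode}
x(0)=0,\qquad x'(t)=T_{i_k}(x(t))\quad\text{for }k-1<t<k.
\end{equation}
Thus each juror raises public confidence, for one unit of time, at a rate equal to his chance of holding a correct signal stronger than that confidence. Log-concave densities are bounded, so each $T_i$ is Lipschitz and the solution is unique. We call $x(r)$ the \emph{height} of the list. Let $\Psi_i$ be the time-one map of $x'=T_i(x)$, which is increasing. Let $x(\pi)$ be the height of the panel of $\pi$, and let $x^*=\max_\pi x(\pi)$.

\begin{proposition}\label{pro:sharp}
Let $r$ jurors, all $\eta$-regular, vote in a fixed order with score $s$ and height $x$. Then
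\[
x\le s\le x+Ce^{-cs},\qquad \eps_r\le(1+Ce^{-cs})\,e^{-s}.
\]
\end{proposition}

\begin{proof}
See Appendix~\ref{app:sharp}. The main point is that a history with an early reversal catches up with the unanimous history, while late reversals contribute little error.
\end{proof}

\begin{theorem}\label{thm:sharp}
For every $\eta$-regular jury and every order $\pi$,
\[
\eps^*\ge\frac{e^{-x^*}}{1+Ce^{-cx^*}},\qquad \eps(\pi)\le(1+Ce^{-cx(\pi)})\,e^{-x(\pi)}.
\]
Hence $\eps^*\sim e^{-x^*}$ as $x^*\to\infty$, and an order of maximal height has error at most $(1+C(\eps^*)^c)\eps^*$.
\end{theorem}

\begin{proof}
Proposition~\ref{pro:sharp} gives $x^*\le s^*\le x^*+Ce^{-cx^*}$, so the first bound follows from Theorem~\ref{thm:five}. The second follows from Lemma~\ref{lem:basic}(b) and Proposition~\ref{pro:sharp}. For the last claim, divide the two bounds and use $e^{-x^*}\le C\eps^*$.
\end{proof}

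\subsection{Ranked jurors}

\begin{lemma}\label{lem:swap}
If $j$ is at least as able as $i$, then $\Psi_i\le\Psi_j$ and $\Psi_i\circ\Psi_j\le\Psi_j\circ\Psi_i$ on $[0,\infty)$.
\end{lemma}

\begin{proof}
The first claim follows from $T_i\le T_j$. Fix $x\ge0$ and put $y=\Psi_i(x)$, $y'=\Psi_j(x)\ge y$ and $z=\Psi_i(y')$. We must show that $z\le\Psi_j(y)$. If $T_i(y')=0$, then $z=\Psi_j(x)\le\Psi_j(y)$. Otherwise $T_i>0$ on $[x,z]$, since a solution cannot reach a zero of $T_i$ in finite time, and
\[
\int_x^y\frac{du}{T_i(u)}=\int_{y'}^z\frac{du}{T_i(u)}=1.
\]
The interval $[y',z]$ lies to the right of $[x,y]$, and $T_i/T_j$ is nonincreasing. So $\int_{y'}^zdu/T_j\le\int_x^ydu/T_j$. Adding $\int_y^{y'}du/T_j$ to both sides gives $\int_y^zdu/T_j\le\int_x^{y'}du/T_j=1$, as required.
\end{proof}

\begin{theorem}\label{thm:ado}
For every ranked, $\eta$-regular jury of odd size,
\[
\eps(\ADO)\le\bigl(1+C(\eps^*)^c\bigr)\,\eps^*.
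\]
If the verdict is instead given by a Bayesian decision maker who hears all $n$ votes, the same inequality holds for AO, with both errors computed for that decision maker.
\end{theorem}

\begin{proof}
Take any panel. By Lemma~\ref{lem:swap}, sorting it into increasing ability by adjacent exchanges does not lower its height. Nor does replacing its members, position by position, with the ablest $m+1$ jurors in increasing order. Thus $x(\ADO)=x^*$, and Theorem~\ref{thm:sharp} applies.

The decision maker's error is $\eps_n$. For any chair, \eqref{eq:path} bounds $|L_n|$ by the largest score of a list of all $n$ jurors. So the proof of Theorem~\ref{thm:sharp} applies with such lists in place of panels. Among them AO has maximal height.
\end{proof}

For juries drawn from a fixed population, we need not assume that the error tends to zero.

\begin{corollary}\label{cor:random}
If jurors are drawn independently from a fixed ranked, $\eta$-regular population, then $\eps(\ADO)/\eps^*\to1$ almost surely as $n\to\infty$.
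\end{corollary}

\begin{proof}
Let $w\le\infty$ be the supremum of the $y$ for which a positive fraction of the population has $T(y)>0$. Put $q(y)=1/(1+e^y)$ and take $0\le y<y'<w$. For some $\delta>0$, a positive fraction has $T(y')\ge\delta$. Almost surely, the number of such jurors in the ADO panel tends to infinity. Each satisfies $R(p)\le p-\delta(q(y)-q(y'))$ for $p\ge q(y)$, and every juror satisfies $R(p)\le p$. Hence $\limsup\eps(\ADO)\le q(w)$ by Lemma~\ref{lem:basic}.

If $w=\infty$, apply Theorem~\ref{thm:ado}. If $w<\infty$, then almost surely every juror has $\Gamma(w)=w$. So $|L_k|\le w$ for all $k$, and $\eps^*\ge q(w)>0$.
\end{proof}

\subsection{Jurors who cannot be ranked}

When hazard rates cross, jurors can be assigned to levels of public confidence by linear programming. For a target height $H>0$ put $K=\lceil H^2\rceil$, $h=H/(2K)$ and $\xi_j=H/2+jh$ for $0\le j<K$. Consider the system
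\begin{equation}\label{eq:lp}
z_{ij}\ge0,\qquad \sum_jz_{ij}\le1,\qquad \sum_{i,j}z_{ij}\le m+1,\qquad \sum_iz_{ij}T_i(\xi_j)\ge h.
\end{equation}
Take the largest $H\in\{1/n,2/n,\dots,n\}$ for which it is feasible, and a vertex of the feasible set. Call first the jurors who have some $z_{ij}=1$, in increasing order of $j$, and then the rest. If no such $H$ exists, use any order. This requires at most $n^2$ linear programs, each with at most $n^3$ variables.

\begin{theorem}\label{thm:lp}
For every $\eta$-regular jury, the resulting order has error at most $\bigl(1+C/\log(1/\eps^*)\bigr)\eps^*$.
\end{theorem}

\begin{proof}
See Appendix~\ref{app:lp}.
\end{proof}

\section{Linear and Gaussian signals}

\subsection{A formula for linear signals}

For abilities $0<a_1\le\dots\le a_n\le1$ put
\[
W=1+a_n+a_na_{n-1}+\dots+a_na_{n-1}\cdots a_{m+1}.
\]

\begin{theorem}\label{thm:linear}
There are absolute constants $c,C>0$ such that every jury with linear signals satisfies
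\[
\frac1{2W}\le\eps^*\le\eps(\ADO)\le\min\left\{\frac1W,\ \frac{1+CW^{-c}}{2W}\right\}.
\]
\end{theorem}

\begin{proof}
See Appendix~\ref{app:linear}.
\end{proof}

\subsection{Seniority and anti-seniority}

In the simulations of \cite{AC}, ADO beats SO and SO beats AO. For evenly spread abilities we can confirm this ranking and measure the gaps.

\begin{corollary}\label{cor:even}
Let the signals be linear with $a_i=i/n$. As $n\to\infty$,
\[
\eps^*\sim\eps(\ADO)\sim\frac1{\sqrt{2\pi n}},\qquad
\eps(\SO)\sim\frac1{2d\sqrt n},\qquad
\liminf\eps(\AO)\ge\frac1{64},
\]
where $d=\max_{t>0}e^{-t^2/2}\int_0^te^{u^2/2}\,du\approx0.765$.
\end{corollary}

\begin{proof}
See Appendix~\ref{app:linear}.
\end{proof}

So seniority produces about $64\%$ more wrong verdicts than ADO. Under anti-seniority, Condorcet's conclusion fails altogether.

\subsection{Gaussian jurors of arbitrary precision}

Theorem~\ref{thm:ado} covers Gaussian jurors of bounded ability. If some jurors are nearly infallible, the height no longer approximates the score. We can nevertheless maximize the score exactly.

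\begin{theorem}\label{thm:gauss}
For Gaussian signals with arbitrary abilities and any odd $n$, ADO has maximal score. Hence $\eps(\ADO)\le5\eps^*$.
\end{theorem}

\begin{proof}
See Appendix~\ref{app:gauss}.
\end{proof}

No constant would do for seniority. Take three jurors with $\sigma^2=\tau/8,\ \tau/4,\ \tau$, and recall that $-\log\Phi(-z)=z^2/2+O(\log z)$ as $z\to\infty$. The ADO panel has score $289\tau/2048+O(\log\tau)$. The entire seniority order has score $256\tau/2048+O(\log\tau)$. By Theorem~\ref{thm:five} and \eqref{eq:path}, the ratio $\eps(\SO)/\eps(\ADO)$ grows exponentially in $\tau$.

\section{Concluding remarks}

For ranked, regular jurors, the question of who should speak first has a simple asymptotic answer. Those whose votes are needed should speak in increasing order of ability. For a decision maker who hears everyone, this is anti-seniority. Under majority rule it is the ablest $m+1$ jurors in increasing order, so that the juror of median ability opens. Choosing speakers adaptively brings no first-order gain.

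We have used the symmetry of the signals throughout, and have not treated strategic voting. We do not claim that the exponents in Theorem~\ref{thm:cjt}, or the factors two and five, are best possible.

\appendix
\section{Appendix}

\subsection{Proof of Lemma~\ref{lem:step}}\label{app:step}

The functions $F$ and $T$ are log-concave because $f$ is \cite{BB}. The identity $f(-x)=e^{-x}f(x)$ gives $F(y)=\int_{-y}^\infty e^{-x}f(x)\,dx$. It also shows that $g(x)=e^{-x/2}f(x)$ is even. Being log-concave, $g$ is nonincreasing in $|x|$.

(a) We have
\[
e^{y-\Gamma(y)}=\E[e^{-X}\mid X>-y],\qquad e^{-\Gamma(y)}=\E[e^{-(X+y)}\mid X>-y].
\]
The first expression is nondecreasing in $y$, with limit $\E e^{-X}=1$. The second is nonincreasing, since for $t\ge0$ the probability $\Pr(X+y>t\mid X>-y)=T(t-y)/T(-y)$ is nondecreasing in $y$.

The bound $\Gamma(y)-y\le D(y)$ is just $T(-y)\le1$. For $y\ge0$ we have $F(-y)\le e^{-y}T(y)$. By concavity of the logarithm,
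\[
\Gamma(y)-y=\log\Bigl(1+\frac{T(y)-F(-y)}{F(y)}\Bigr)\ge(1-e^{-y})\log\Bigl(1+\frac{T(y)}{F(y)}\Bigr)=(1-e^{-y})D(y).
\]

(b) For $s\ge\log5$,
\[
F(s)\ge g(s)\int_{-s}^se^{x/2}\,dx=2f(s)(1-e^{-s})\ge\tfrac85f(s).
\]
Thus $\beta=f(s)/F(s)\le5/8$, and $S'=1-\beta$ almost everywhere.

(c) Since $R$ is nondecreasing, we may take $p=1/(1+e^\lambda)$ with $\lambda=s-\log5$. A juror facing public log-odds $\lambda$ errs with probability
\[
R(p)=pF(\lambda)+(1-p)F(-\lambda)=p\,\E e^{-(X-\lambda)_+}=p\int_0^\infty e^{-t}F(\lambda+t)\,dt.
\]
Log-concavity gives $F(\lambda+t)\le F(s)e^{\beta(t-\log5)}$, so $R(p)\le pF(s)5^{-\beta}/(1-\beta)$. The concave function $\log(1-\beta)+\beta\log5$ vanishes at $0$. It is positive at $5/8$, because $3^8\,5^5>8^8$. Hence $R(p)\le pF(s)$. As $R(p)\le p$,
\[
\frac{R(p)}{1-R(p)}\le\frac{p}{1-p}\,F(s)=5e^{-S(s)}.\tag*{$\Box$}
\]

\subsection{Proof of Proposition~\ref{pro:sharp}}\label{app:sharp}

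We begin with tail estimates. Put $x_0=\log(2/\eta)$ and $\kappa=\eta/(2x_0)$. For an $\eta$-regular juror,
\[
\eta\le F(0)=\int_0^\infty e^{-x}f(x)\,dx\le T(0)-T(x_0)+\eta/2.
\]
So $T(x_0)\le(1-\eta/2)T(0)$, and log-concavity gives $T(x+t)\le e^{-\kappa t}T(x)$ for $x\ge x_0$ and $t\ge0$. Since $D/T=-\log(1-T)/T$ increases with $T$,
\begin{equation}\label{eq:tail}
D(x+t)\le e^{-\kappa t}D(x)\qquad(x\ge x_0,\ t\ge0).
\end{equation}
As $D(0)\le\log(1/\eta)$, we get $T(x)\le D(x)\le Ce^{-cx}$ for $x\ge0$. The monotonicity of $g$ gives $f(x)\le e^{1/2}T(x-1)\le Ce^{-cx}$ for $x\ge1$.

The increment $\Psi(y)-y$ is nonincreasing because $T$ is. It is at least $T(y+T(y))\ge(1-\sup_{x\ge y}f(x))T(y)$, and $T\ge FD$. Together with Lemma~\ref{lem:step}(a), this shows that both $\Lambda=\Gamma$ and $\Lambda=\Psi$ are nondecreasing, have nonnegative nonincreasing increments, and satisfy
\begin{equation}\label{eq:incr}
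\Lambda(y)-y\ge(1-Ce^{-cy})D(y)\qquad(y\ge1).
\end{equation}

The next lemma says that a lagging path catches up with a reference path.

\begin{lemma}\label{lem:catch}
Let $t_0$ exceed a sufficiently large constant, and let $0\le t_k-t_{k-1}\le D_k(t_{k-1})$ for $1\le k\le r$. Let $y_0\ge0$ and $y_k=\Lambda_k(y_{k-1})$, where $\Lambda_k$ is $\Gamma_k$ or $\Psi_k$. Then
\[
t_r-y_r\le e^{-\kappa(t_r-t_0)/4}(t_0-y_0)_++C(t_r-t_0)e^{-ct_0}.
\]
\end{lemma}

\begin{proof}
Put $G_k=(t_k-y_k)_+$. Fix $k$, and write $t=t_{k-1}$, $\Delta=t_k-t$, $G=G_{k-1}$ and $y=t-G$. Then $y_k\ge\Lambda_k(y)$. The point $y'=\max(y,t/2)$ satisfies $y'\ge x_0$ and $t-y'\ge G/2$. By \eqref{eq:incr} and \eqref{eq:tail}, with $\rho=Ce^{-ct_0}\le1/2$,
\[
\Lambda_k(y)-y\ge\Lambda_k(y')-y'\ge(1-\rho)e^{\kappa G/2}D_k(t)\ge(1-\rho)(1+\kappa G/2)\Delta.
\]
Hence $t_k-y_k\le G(1-\kappa\Delta/4)+\rho\Delta$, and so $G_k\le e^{-\kappa\Delta/4}G_{k-1}+\rho\Delta$. Iterate.
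\end{proof}

Now label the jurors $1,\dots,r$ in voting order. Let $s_k$ be the score of the first $k$, so that $s=s_r$. We have $x\le s$, because $\Psi_i$ is increasing and $\Psi_i(y)\le y+T_i(y)\le S_i(y)$. The other claims hold for bounded $s$ by the choice of $C$, so assume that $s$ is large.

Let $j$ be the first index with $s_j\ge3s/4$. The increments of the score are bounded, and are at most $Ce^{-cy}$ at level $y$. So $s_j\le3s/4+1$. Apply Lemma~\ref{lem:catch} from time $j$ on, with the scores as the reference path and $\Lambda=\Psi$. This gives $s-x\le Ce^{-cs}$.

It remains to bound $\eps_r$. Put $\delta=e^{-\kappa s/8}$, and let $k$ be the last index with $s-s_k\ge\delta$. Then $j<k<r$ and $s-s_k\le Ce^{-cs}$. Let $\mathcal U$ be the event that votes $j,\dots,k$ all agree.

\emph{Error on $\mathcal U$.} On this event $|L_i|=\Gamma_i(|L_{i-1}|)$ for $j<i\le k$. Recall that $|L_j|\le s_j$. Lemma~\ref{lem:catch} gives
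\[
s_k-|L_k|\le\theta\,(s_j-|L_j|)+Ce^{-cs},\qquad\theta=e^{-\kappa(s_k-s_j)/4}\le\min(1,Ce^{-cs}).
\]
By Lemmas~\ref{lem:basic}(d) and~\ref{lem:step}(c), $\eps_j\le5e^{-s_j}$. So $\E e^{s_j-|L_j|}\le2e^{s_j}\eps_j\le10$. The supermartingale property and Jensen's inequality now give
\[
\E[p_r;\mathcal U]\le\E[e^{-|L_k|};\mathcal U]\le e^{-s_k}\,10^{\theta}\exp(Ce^{-cs})\le(1+Ce^{-cs})\,e^{-s}.
\]

\emph{Error off $\mathcal U$.} By Lemma~\ref{lem:basic}(c), $\Pr(\mathcal U^c)\le10e^{-3s/4}$. Let $s'$ be the score of the list $(k+1,\dots,r)$. Given any history of $k$ votes, the conditional expectation of $p_r$ is at most $R_r\circ\dots\circ R_{k+1}(1/2)\le5e^{-s'}$. If $s'<s/2$, then \eqref{eq:tail} would give
\[
s'\ge\sum_{i>k}D_i(s/2)\ge e^{\kappa s/4}\sum_{i>k}D_i(s_{i-1})=e^{\kappa s/4}(s-s_k)\ge e^{\kappa s/8},
\]
a contradiction for large $s$. Thus $\E[p_r;\mathcal U^c]\le50e^{-5s/4}$. Adding the two estimates completes the proof. \hfill$\Box$

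\subsection{Proof of Theorem~\ref{thm:lp}}\label{app:lp}

By Theorem~\ref{thm:sharp} we may assume that $x^*$ is large. The system \eqref{eq:lp} is feasible whenever $H\le x^*$. To see this, take a panel of maximal height and let $z_{ij}$ be the time for which juror $i$ drives \eqref{eq:ode} inside $[\xi_j,\xi_j+h]$. His speed there is at most $T_i(\xi_j)$. Since $x^*\le n$, the selected $H$ is at least $x^*-1/x^*$.

Call juror $i$ \emph{split} if some $z_{ij}$ lies strictly between $0$ and $1$. Suppose that $n_1$ jurors have $\sum_jz_{ij}=1$. A vertex has at most $n_1+K+1$ positive coordinates. It also has at least $n_1$ plus the number of split jurors. So at most $K+1$ jurors are split. Discarding them reduces each sum $\sum_iz_{ij}T_i(\xi_j)$ by at most $(K+1)Ce^{-cH}\le h/H^2$. At most $m+1$ jurors have some $z_{ij}=1$, so all of these belong to the panel of the resulting order $\pi$.

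Define a reference path starting from $t_0=H/2-h$. Let the jurors assigned to level $j$ advance it by $h(1-H^{-2})$ in total, juror $i$ contributing at most $T_i(\xi_j)$. During their turns the path stays at or below $\xi_j$, so it satisfies the hypothesis of Lemma~\ref{lem:catch}. It ends at $H-h-1/(2H)\ge H-1/H$. That lemma, with $y_0=0$ and $\Lambda=\Psi$, gives $x(\pi)\ge H-1/H-Ce^{-cH}\ge x^*-C/x^*$. The result follows from Theorem~\ref{thm:sharp}, which also gives $\log(1/\eps^*)\le x^*+C$. \hfill$\Box$

\subsection{Proofs of Theorem~\ref{thm:linear} and Corollary~\ref{cor:even}}\label{app:linear}

For log-odds $L\ge0$ use the coordinates $y=\tanh(L/2)$ and $u=(1+e^L)/2=1/(1-y)$. The posterior error is $1/(2u)$. Define
\[
U_a(u)=\max(u,1+au)=u\bigl(1+(a-y)_+\bigr).
\]
This map is nondecreasing and $1$-Lipschitz. The \emph{weight} of a list is the result of applying its maps $U_a$ in turn to $1$. Each map either leaves $u$ unchanged or replaces it by $1+au$. So the weight of a panel has the form $1+b_1+b_1b_2+\dots+b_1\cdots b_r$, where $b_1,\dots,b_r$ are the abilities of $r\le m+1$ distinct jurors. It is therefore at most $W$, and the ADO panel attains $W$.

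\emph{Lower bound.} A juror with $a\le y$ does not change $u$. If $a>y$, put $\mu=(a-y)/2$. A vote for $A$ then has likelihood ratio $(1+\mu)/(1-\mu)$, and it takes $u$ to
\[
u\,\frac{1+y\mu}{1-\mu}=u\Bigl(1+(a-y)\frac{1+y}{2-a+y}\Bigr)\le U_a(u).
\]
As in \eqref{eq:path}, $(1+e^{L_k})/2$ is therefore at most the weight of the list of jurors who have voted $A$. Hence $\eps^*\ge1/(2W)$.

\emph{Upper bounds.} Fix any order. Let $u_k$ be the weight of its first $k$ jurors, and put $w=u_{m+1}$. We show that its error is at most $1/w$ and at most $(1+Cw^{-c})/(2w)$.

Direct integration gives $R_a(p)=p-(2p-1+a)_+^2/(4a)$. We prove $\eps_k\le1/u_k$ by induction. Put $u=u_{k-1}$, $v=1/u$ and $b=1-a$, where $a$ is the ability of the $k$th juror. There is nothing to prove if $u_k=u$, so let $v>b$. If $u\ge2$, then $(2v-b)^2\ge4v(v-b)$ gives
\[
R_a(v)\le v-\frac{v(v-b)}{a+v}=\frac1{1+au}.
\]
If $u<2$, then $R_a(1/2)=(2-a)/4\le1/(1+2a)\le1/(1+au)$. This proves the first bound.

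For the second, let $s_k$ be the successive scores and put $\tilde u_k=(1+e^{s_k})/2$. At $s_{k-1}$, write $u=\tilde u_{k-1}$, $y=1-1/u$ and $\zeta=(a-y)_+$. There
\[
T=\frac{\zeta(2+a+y)}{4a}\ge\zeta\Bigl(1-\frac1{4u}\Bigr)\ge\frac{3\zeta}4.
\]
Consequently
\[
\tilde u_k-u=\Bigl(u-\frac12\Bigr)\frac TF\ge u\zeta-\frac{3\zeta}4\ge u\zeta-D.
\]
That is, $\tilde u_k\ge U_a(\tilde u_{k-1})-(s_k-s_{k-1})$. The Lipschitz property now gives $w\le(1+e^s)/2+s$, where $s=s_{m+1}$. So $e^s\ge2w-1-2\log(2w)$, and Proposition~\ref{pro:sharp} gives the second bound. Taking ADO proves Theorem~\ref{thm:linear}.

\emph{The corollary.} For $a_i=i/n$, dominated convergence gives
\[
W=\sum_{k=0}^{m+1}\prod_{j<k}(1-j/n)\sim\sqrt n\int_0^\infty e^{-t^2/2}\,dt=\sqrt{\pi n/2}.
\]

Under SO, $u_{k+1}=u_k+(1-ku_k/n)_+$. Until $ku_k\ge n$, the numbers $u_k/\sqrt n$ follow Euler's scheme with step $n^{-1/2}$ for $z'=1-tz$, $z(0)=0$. Afterwards they are constant. The solution is $z(t)=e^{-t^2/2}\int_0^te^{u^2/2}\,du$, and $tz(t)$ crosses $1$ exactly where $z$ attains its maximum $d$. Hence $u_{m+1}=u_n\sim d\sqrt n$. The error is at least $1/(2u_n)$, since the winning voters form a sublist of the order. It is at most $(1+o(1))/(2u_{m+1})$ by the second upper bound.

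Under AO, take $j=\lceil n/4\rceil$. We have $\eps_j\le(2-a_j)/4$. By Lemma~\ref{lem:basic}(c), votes $j,\dots,j+m$ all agree with probability at least $a_j/2$, and they then decide the verdict. The weight of the first $j+m$ jurors is at most $1/(1-a_{j+m})$, so $p_{j+m}\ge(1-a_{j+m})/2$ after every history. Thus $\eps(\AO)\ge a_j(1-a_{j+m})/4\to1/64$. \hfill$\Box$

\subsection{Proof of Theorem~\ref{thm:gauss}}\label{app:gauss}

Let $J=-\log\Phi$ and $r=-J'=\Phi'/\Phi$. Then $r'=-r(z+r)$, and it is classical that $-1<r'<0$ \cite{Sa}. In particular, $z+r(z)$ is strictly increasing. We have $S_\sigma(x)=x+J(z_\sigma)$ with $z_\sigma=x/\sigma-\sigma/2$, and this increases with $\sigma$. As in the proof of Theorem~\ref{thm:ado}, it suffices to show that
\[
Q(x)=S_b(S_a(x))-S_a(S_b(x))>0\qquad(a<b,\ x\ge\log5).
\]

\emph{Step 1: $g_\sigma=\sigma-r(z_\sigma)$ is positive and nondecreasing in $\sigma$.} It is positive because it equals $\sigma S_\sigma'(x)$. With $z=z_\sigma$, monotonicity amounts to
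\[
-r'(z)\,(x/\sigma^2+1/2)\le1.
\]
If $z\le0$, then $x/\sigma^2\le1/2$ and this holds. Let $z>0$. From $z^2\ge x^2/\sigma^2-x$ and $x>8/5$ we get $x/\sigma^2+1/2\le3/2+5z^2/8$. The function $\mu=1/r$ satisfies $\mu'=1+z\mu$ and $\mu(0)=\sqrt{\pi/2}>5/4$. Its Taylor series gives
\[
\mu\ge\mu_0=\tfrac54+z+\tfrac58z^2+\tfrac13z^3+\tfrac5{32}z^4.
\]
So $-r'=z/\mu+1/\mu^2\le(1+z\mu_0)/\mu_0^2$. Finally, $\mu_0^2-(1+z\mu_0)(\frac32+\frac58z^2)$ equals
\[
\tfrac1{16}+\tfrac58z+\tfrac7{16}z^2+\tfrac{35}{96}z^3+\tfrac{31}{96}z^4+\tfrac5{48}z^5+\tfrac{113}{1152}z^6+\tfrac5{768}z^7+\tfrac{25}{1024}z^8>0.
\]

\emph{Step 2: $Q>0$ for large $x$.} Put $\alpha=J(z_a)$ and $\beta=J(z_b)$, so that $\alpha<\beta$. Put $z_a'=z_a+\beta/a$ and $z_b'=z_b+\alpha/b$. Then $Q=\Delta_a-\Delta_b$, where $\Delta_\sigma=J(z_\sigma)-J(z_\sigma')>0$. As $x\to\infty$, both $\beta z_a$ and $\alpha z_b$ tend to zero, and $r(z)\sim zJ(z)$. Hence $\Delta_a\sim\alpha\beta z_a/a$ and $\Delta_b\sim\alpha\beta z_b/b$, so $\Delta_a/\Delta_b\to b^2/a^2>1$.

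\emph{Step 3: $Q'<0$ at every zero of $Q$.} Put $\rho_\sigma=r(z_\sigma)-r(z_\sigma')>0$. The chain rule gives
\[
ab\,Q'=(g_b+\rho_b)g_a-(g_a+\rho_a)g_b=\rho_bg_a-\rho_ag_b.
\]
Regard $r$ as a function of $J$. Its derivative is $z+r$, which strictly decreases in $J$. At a zero of $Q$ we have $\Delta_a=\Delta_b=\Delta$. Then $\rho_a$ and $\rho_b$ are the increments of this strictly concave function over $[\alpha-\Delta,\alpha]$ and $[\beta-\Delta,\beta]$. So $\rho_a>\rho_b$, and Step 1 gives $Q'<0$.

If $Q$ had a zero in $[\log5,\infty)$, then by Step 2 it would have a largest one, at which $Q'\ge0$. This contradicts Step 3. Thus ADO has maximal score, and Theorem~\ref{thm:five} gives the bound. \hfill$\Box$

\begin{thebibliography}{99}
\bibitem{ADLO} D. Acemoglu, M. Dahleh, I. Lobel and A. Ozdaglar (2011). Bayesian learning in social networks. \emph{Review of Economic Studies} 78.
\bibitem{AC} S. Alpern and B. Chen (2022). Optimizing voting order on sequential juries: a median voter theorem and beyond. \emph{Social Choice and Welfare} 58. arXiv:2006.14045.
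\bibitem{BB} M. Bagnoli and T. Bergstrom (2005). Log-concave probability and its applications. \emph{Economic Theory} 26.
\bibitem{Ba} A. Banerjee (1992). A simple model of herd behavior. \emph{Quarterly Journal of Economics} 107.
\bibitem{BF} A. Banerjee and D. Fudenberg (2004). Word-of-mouth learning. \emph{Games and Economic Behavior} 46.
\bibitem{BHW} S. Bikhchandani, D. Hirshleifer and I. Welch (1992). A theory of fads, fashion, custom, and cultural change as informational cascades. \emph{Journal of Political Economy} 100.
\bibitem{DP} E. Dekel and M. Piccione (2000). Sequential voting procedures in symmetric binary elections. \emph{Journal of Political Economy} 108.
\bibitem{HMT} W. Hann-Caruthers, V. Martynov and O. Tamuz (2018). The speed of sequential asymptotic learning. \emph{Journal of Economic Theory} 173. arXiv:1707.02689.
\bibitem{Hi} T. Hill (1983). Prophet inequalities and order selection in optimal stopping problems. \emph{Proceedings of the American Mathematical Society} 88.
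\bibitem{HH} T. Hill and A. Hordijk (1985). Selection of order of observation in optimal stopping problems. \emph{Journal of Applied Probability} 22.
\bibitem{KMS} Y. Kawase, K. Makino and K. Seimi (2018). Optimal composition ordering problems for piecewise linear functions. \emph{Algorithmica} 80.
\bibitem{LST} J. Lenstra, D. Shmoys and \'E. Tardos (1990). Approximation algorithms for scheduling unrelated parallel machines. \emph{Mathematical Programming} 46.
\bibitem{OS} M. Ottaviani and P. S{\o}rensen (2001). Information aggregation in debate: who should speak first? \emph{Journal of Public Economics} 81.
\bibitem{RG} J. Rhim and V. Goyal (2014). Distributed hypothesis testing with social learning and symmetric fusion. arXiv:1404.0964.
\bibitem{RV} D. Rosenberg and N. Vieille (2019). On the efficiency of social learning. \emph{Econometrica} 87.
\bibitem{Sa} M. Sampford (1953). Some inequalities on Mill's ratio and related functions. \emph{Annals of Mathematical Statistics} 24.
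\bibitem{SS} L. Smith and P. S{\o}rensen (2000). Pathological outcomes of observational learning. \emph{Econometrica} 68.
\bibitem{SST} L. Smith, P. S{\o}rensen and J. Tian (2021). Informational herding, optimal experimentation, and contrarianism. \emph{Review of Economic Studies} 88.
\end{thebibliography}

\end{document}
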